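# A short proof of the martingale-coboundary criteria for stationary random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný characterized the regular stationary random fields which have a martingale-coboundary representation, by a condition of Heyde's type in $L^2$ and by the convergence of $3^d$ series in $L^p$. We show that the representation is equivalent to a single Poisson equation, whether or not the field is adapted. Both criteria then follow from one telescoping sum: Heyde's tail sums are the coefficients of the solution, and the $3^d$ series are its components. The proof uses neither induction on the dimension nor the one-dimensional theorems.

## 1. Introduction

Let $T_1,\dots,T_d$ be commuting automorphisms of a probability space $(\Omega,\mathcal A,\mu)$. We write $U_qf=f\circ T_q$ and, for $\underline i\in\mathbb Z^d$, $T_{\underline i}=\prod_qT_q^{i_q}$ and $U_{\underline i}=\prod_qU_q^{i_q}$. Throughout, $1\le p<\infty$.

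We fix an increasing filtration $\mathcal F_{\underline i}=T_{-\underline i}\mathcal F_{\underline 0}$ which is *completely commuting*. This means that $E(E(\cdot\,|\mathcal F_{\underline i})\,|\mathcal F_{\underline j})=E(\cdot\,|\mathcal F_{\underline i\wedge\underline j})$, the minimum being taken coordinatewise. Let $Q_l^{(q)}$ be the conditional expectation given $\sigma(\mathcal F_{\underline i}:i_q\le l)$, and put
$$P_l^{(q)}=Q_l^{(q)}-Q_{l-1}^{(q)},\qquad P_{\underline j}=\prod_qP^{(q)}_{j_q}.$$
By martingale convergence, $Q_l^{(q)}$ is the strong limit in $L^p$ of $E(\cdot\,|\mathcal F_{\underline i})$ when $i_q=l$ and the other coordinates tend to infinity. Hence operators belonging to different directions $q$ commute, and
$$U_qQ_l^{(q)}=Q_{l+1}^{(q)}U_q,\qquad Q_k^{(q)}Q_l^{(q)}=Q^{(q)}_{k\wedge l},\qquad \prod_qQ_0^{(q)}=E(\cdot\,|\mathcal F_{\underline 0})\tag{1}$$
(cf. [VWa14]). We can therefore prove an identity in one direction, omitting the index $q$, and then multiply its $d$ copies.

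A *box* is a set $\Lambda=\prod_q[-m_q,n_q]\subset\mathbb Z^d$ with $m_q,n_q\ge0$. Limits in $\Lambda$ are taken as all $m_q,n_q\to\infty$. A series over $C\subset\mathbb Z^d$ is the norm limit of its sums over $C\cap\Lambda$. For iterated sums, see the Remark in Section 2.

A function $f$ is *adapted* if it is $\mathcal F_{\underline 0}$-measurable. It is *regular* if $Q^{(q)}_\infty f=f$ and $Q^{(q)}_{-\infty}f=0$ for every $q$, where $Q^{(q)}_{\pm\infty}$ denote the strong limits. The regular functions form the range of the bounded projection
$$R=\prod_q\big(Q^{(q)}_\infty-Q^{(q)}_{-\infty}\big)=\lim_\Lambda\sum_{\underline j\in\Lambda}P_{\underline j}\qquad\text{(strong limit)},$$
which commutes with all $U_q$ and $Q_l^{(q)}$.

For $d=1$, Gordin [Go69] proved a central limit theorem by writing $f=m+g-Ug$ with $P_0m=m$. Heyde [He75] gave a sufficient condition for this decomposition in $L^2$, and Volný [V93] showed that it is also necessary for regular $f$. In dimension $d$, a *martingale-coboundary representation* in $L^p$ is an identity
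$$f=\sum_{S\subset\{1,\dots,d\}}\ \prod_{q\notin S}(I-U_q)\,g_S,\qquad g_S\in L^p,\quad P_0^{(q)}g_S=g_S\ \text{ for }q\in S.\tag{2}$$

El Machkouri and Giraudo [ElG16] found a sufficient condition for (2). Volný [V18, Theorems 2 and 4] found necessary and sufficient conditions for regular $f$. His proof in $L^2$ reduces the problem to linear fields and proceeds by induction on $d$ from the one-dimensional theorem. A second induction treats $L^p$, and both are written out for adapted $f$. Giraudo [Gi18] gave a different criterion in $L^2$, using a separate semigroup of contractions for each of the $2^d$ orthants.

Our aim is to prove both of Volný's theorems, for all regular $f$, by one direct argument. In each direction put
$$A=Q_0U=UQ_{-1},\qquad B=(I-Q_{-1})U^{-1}=U^{-1}(I-Q_0).$$
The operator $A$ moves the past one step towards time $0$, and $B$ does the same with the future. We show that (2) is equivalent to the equation
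$$f=Dh,\qquad D=\prod_{q=1}^d(I-A_q-B_q),\tag{3}$$
and we solve (3) by a geometric series.

The closest earlier argument is Gordin's [Go09], which extends the Poisson equation method of [GoLi78] to actions of $\mathbb Z_+^d$, the time reversal of the adapted case. He solves a product Poisson equation by a multiple series and multiplies it out to obtain a representation. We borrow both steps. The operator $A$ and, up to a shift of the origin, $B$ are used separately in [V07] and [Gi18]. We add three things:

- the single two-sided equation (3);
- an inverse formula which turns every representation (2) into a solution of (3);
- the identification of Heyde's tail sums with the coefficients of that solution.

## 2. Main results

For $j\in\mathbb Z$ let
$$C_j=[j,\infty)\ \text{ if }j>0,\qquad C_0=\mathbb Z,\qquad C_j=(-\infty,j]\ \text{ if }j<0,$$
and let $C_{\underline j}=C_{j_1}\times\dots\times C_{j_d}$. Let $\mathcal K$ be the family of all half-lines $[j,\infty)$ and $(-\infty,-j]$ with $j\ge0$. Given $f$, we write
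$$a(C)=\sum_{\underline i\in C}P_{\underline 0}U_{\underline i}f .$$
A condition involving $a(C)$ includes the convergence of this series.

**Theorem 1 (Volný).** *For a regular $f\in L^2$, each of the following conditions is equivalent to the existence of a representation (2) in $L^2$:*
$$\sum_{\underline j\in\mathbb Z^d}\|a(C_{\underline j})\|_2^2<\infty,\tag{4a}$$
$$\sum_{K_1,\dots,K_d\in\mathcal K}\|a(K_1\times\dots\times K_d)\|_2^2<\infty.\tag{4b}$$

These are conditions (4a) and (4b) of [V18, Theorem 2]. There, the first sum is split according to which $j_q$ are zero, positive or negative, and the second according to the orientations of the half-lines. The remaining assertion of that theorem, the formula for $g_S$, is proved for every $p$ in Theorem 4.

We need two propositions. The first is purely algebraic. Put
$$G=Q_{-1}-B,\qquad \Gamma_S=\prod_{q\in S}P_0^{(q)}\prod_{q\notin S}G_q .$$

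**Proposition 2.** *Let $f\in L^p$. The families $(g_S)$ satisfying (2) are exactly the families $(\Gamma_Sh)$ with $h\in L^p$ and $Dh=f$. Regular families correspond to regular solutions. If $f$ is regular and (3) has a solution, then it has a regular one.*

*Proof.* Let $J=Q_{-1}-(I-Q_0)U$. The projections $Q_{-1}$, $P_0$ and $I-Q_0$ have sum $I$, and the product of any two of them is zero. This gives
$$I-A-B=P_0+(I-U)G,\qquad P_0J=0,\qquad GP_0=0,\qquad GJ=I.\tag{5}$$
Indeed, $(I-U)G=Q_{-1}-A-B+(I-Q_0)$ and $GJ=Q_{-1}+U^{-1}(I-Q_0)U=I$, while the two middle identities are immediate.

Multiplying the first identity over all directions, we get
$$D=\sum_S\ \prod_{q\notin S}(I-U_q)\,\Gamma_S.\tag{6}$$
So $Dh=f$ implies (2) with $g_S=\Gamma_Sh$.

Conversely, given (2), put
$$h=\sum_{S'}\ \prod_{q\in S'}P_0^{(q)}\prod_{q\notin S'}J_q\ g_{S'} .$$
By (5), $\Gamma_S$ maps the term $S'=S$ to $g_S$. It annihilates every other term, since a direction belonging to exactly one of $S,S'$ contributes a factor $P_0J$ or $GP_0$. Thus $\Gamma_Sh=g_S$, and (6) gives $Dh=f$.

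All these operators commute with $R$, so both constructions preserve regularity. If $f=Dh$ is regular, then $f=D(Rh)$. ∎

For $d=1$ the inverse formula is $h=m+Jg$. The operator $J$ opens a gap in $g$ at time $0$, and the martingale difference $m$ is stored there.

We now solve (3). The two forms of $A$ and $B$ show that $AB=BA=0$. By (1), for $n\ge1$,
$$A^n=Q_0U^n=U^nQ_{-n},\qquad B^n=(I-Q_{-1})U^{-n}=U^{-n}(I-Q_{n-1}).\tag{7}$$
Thus $\|A^n\|\le1$ and $\|B^n\|\le2$, and both $A^nu$ and $B^nu$ tend to $0$ for regular $u$. Define
$$N_{m,n}=I+\sum_{i=1}^nA^i+\sum_{i=1}^mB^i,\qquad N_\Lambda=\prod_qN^{(q)}_{m_q,n_q}.$$
The product of $I-A-B$ and $N_{m,n}$ telescopes in either order. Hence
$$DN_\Lambda u=N_\Lambda Du=\prod_q\big(I-A_q^{n_q+1}-B_q^{m_q+1}\big)u,\tag{8}$$
and this tends to $u$ if $u$ is regular.

We call $\hat u(\underline j)=P_{\underline 0}U_{\underline j}u=U_{\underline j}P_{-\underline j}u$ the *coefficients* of $u$. They determine a regular function, because $u=\sum_{\underline j}U_{-\underline j}\hat u(\underline j)$. From $P_0U^j=U^jP_{-j}$ and (7) we get, for $n\ge1$,
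$$P_0U^jA^n=1_{\{j\ge0\}}\,P_0U^{j+n},\qquad P_0U^jB^n=1_{\{j\le0\}}\,P_0U^{j-n}.\tag{9}$$
So $P_0U^jN_{m,n}$ is the sum of $P_0U^i$ over $i\in C_j\cap[j-m,j+n]$. Multiplying over the directions gives
$$\widehat{N_\Lambda f}(\underline j)=a\big(C_{\underline j}\cap(\underline j+\Lambda)\big).\tag{10}$$

**Proposition 3.** *For regular $f,h\in L^p$ the following are equivalent:*

(i) *$Dh=f$;*

(ii) *$N_\Lambda f\to h$ in $L^p$;*

(iii) *$a(C_{\underline j})=\hat h(\underline j)$ for every $\underline j\in\mathbb Z^d$.*

*Proof.* (i) implies (ii) by (8), and (ii) implies (iii) by (10).

Assume (iii). By (10), each coefficient of $N_\Lambda f$ converges to the corresponding coefficient of $h$. By (9) with $n=1$, each coefficient of $Du$ is a fixed finite linear combination of coefficients of $u$. Hence the coefficients of $DN_\Lambda f$ converge to those of $Dh$. By (8), they also converge to those of $f$. Since $Dh$ and $f$ are regular, they are equal. ∎

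*Proof of Theorem 1.* In $L^2$ the projections $P_{\underline j}$ have mutually orthogonal ranges. So the coefficient families of regular functions $h\in L^2$ are exactly the square summable families in $P_{\underline 0}L^2$. Thus (4a) says that (iii) holds for some regular $h\in L^2$. By Propositions 3 and 2, this is equivalent to (2).

It remains to compare (4a) with (4b). The family $\mathcal K$ is obtained from $\{C_j\}$ by replacing $\mathbb Z$ with $[0,\infty)$ and $(-\infty,0]$, and
$$1_{\mathbb Z}=1_{[0,\infty)}+1_{(-\infty,-1]}=1_{(-\infty,0]}+1_{[1,\infty)}.$$
So the indicators from either family are signed sums of at most two indicators from the other, with none used more than twice. Take products over the coordinates. Each series $a(\cdot)$ in either condition is then a signed sum of at most $2^d$ series from the other, with none used more than $2^d$ times. Convergence therefore passes from one condition to the other. By the Cauchy–Schwarz inequality, the two sums of squares differ by a factor of at most $4^d$. ∎

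Theorem 1 came from statement (iii). The criterion in $L^p$ comes from statement (ii).

For a partition $\pi=(S,S',S'')$ of $\{1,\dots,d\}$, with empty parts allowed, let
$$Z_\pi=\{\underline i:\ i_q\ge0\text{ on }S',\ i_q<0\text{ on }S''\},$$
$$Z_\pi^*=\{\underline j:\ j_q=0\text{ on }S,\ j_q<0\text{ on }S',\ j_q\ge0\text{ on }S''\}.$$

**Theorem 4 (Volný).** *A regular $f\in L^p$, $1\le p<\infty$, has a representation (2) if and only if all the series*
$$F_\pi=\sum_{\underline i\in Z_\pi}\ \prod_{q\in S}P_0^{(q)}\prod_{q\in S'}Q_{-1}^{(q)}\prod_{q\in S''}\big(I-Q_{-1}^{(q)}\big)\,U_{\underline i}f\tag{11}$$
*converge in $L^p$. There is then exactly one representation with regular $g_S$, namely*
$$g_S=\sum_{S',S''}(-1)^{|S''|}F_\pi=\sum_{S',S''}(-1)^{|S''|}\sum_{\underline j\in Z_\pi^*}\ \sum_{\underline i\in Z_\pi}P_{\underline j}U_{\underline i}f,\tag{12}$$
*where $(S',S'')$ runs over the partitions of $S^c$.*

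*If $f$ is also adapted, then (2) is equivalent to the convergence in $L^p$ of $\sum_{\underline i\ge\underline 0}E(U_{\underline i}f\,|\,\mathcal F_{\underline 0})$.*

Here (11) and (12) are the series (3a) and the formula (5) of [V18].

*Proof.* A limit of regular functions is regular. So, by Propositions 2 and 3, (2) holds if and only if $N_\Lambda f$ converges. The limit $h$ is then the only regular solution of (3), and $(\Gamma_Sh)$ is the only regular family satisfying (2).

By (7) and $BA=0$,
$$P_0N_{m,n}=\sum_{i=-m}^nP_0U^i,\qquad Q_{-1}N_{m,n}=\sum_{i=0}^nQ_{-1}U^i,\qquad BN_{m,n}=\sum_{i=-m-1}^{-1}(I-Q_{-1})U^i .$$
Hence the partial sums of (11) are the functions $H_\pi N_\Lambda f$, where
$$H_\pi=\prod_{q\in S}P_0^{(q)}\prod_{q\in S'}Q_{-1}^{(q)}\prod_{q\in S''}B_q .$$
They converge if $N_\Lambda f$ does. The converse also holds, because $I=P_0+Q_{-1}+UB$ gives $I=\sum_\pi\big(\prod_{q\in S''}U_q\big)H_\pi$. This proves the criterion and shows that $F_\pi=H_\pi h$.

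Expanding $G=Q_{-1}-B$ in $\Gamma_Sh$ gives the first equality in (12). For the second, write $F_\pi=\sum_{\underline j}P_{\underline j}F_\pi$. The projection $P_{\underline j}$ maps the $\underline i$-th term of (11) to $P_{\underline j}U_{\underline i}f$ if $\underline j\in Z^*_\pi$, and to $0$ otherwise. Since the operators $\sum_{\underline j\in\Lambda}P_{\underline j}$ are uniformly bounded, the limits in $\underline i$ and $\underline j$ may be taken in either order or together.

Finally, $BQ_0=0$ gives $N_{m,n}Q_0=\sum_{i=0}^nQ_0U^iQ_0$. For adapted $f$ we therefore have, by (1),
$$N_\Lambda f=\sum_{\underline 0\le\underline i\le\underline n}E(U_{\underline i}f\,|\,\mathcal F_{\underline 0}).$$
This proves the last assertion. ∎

**Remark.** The limit in (8) is unchanged if the directions are sent to infinity one after another. Such iterated limits are linear and commute with bounded operators. The proofs therefore also apply when the multiple series are read as iterated series, in any fixed order of the directions.

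## 3. Applications

**1. A sufficient condition.** Proposition 3 also gives [V18, Theorem 6], which is stated there with equivalent weights.

**Theorem 5 (Volný).** *Let $2\le p<\infty$ and let $f\in L^p$ be regular. If*
$$\sum_{\underline i\in\mathbb Z^d}\ \prod_q(1+|i_q|)^2\,\|P_{\underline i}f\|_p^2<\infty,$$
*then (2) holds in $L^p$.*

*Proof.* By the Cauchy–Schwarz inequality, the numbers $\|\hat f(\underline i)\|_p=\|P_{-\underline i}f\|_p$ are summable. So every $a(C_{\underline j})$ converges.

For $y_i\ge0$, the dual Hardy inequality [HLP, Theorem 331] states that $\sum_{j\ge1}(\sum_{i\ge j}y_i)^2\le4\sum_{i\ge1}i^2y_i^2$. Using it on both half-lines, and Cauchy–Schwarz for $j=0$, we get
$$\sum_{j\in\mathbb Z}\Big(\sum_{i\in C_j}y_i\Big)^2\le7\sum_{i\in\mathbb Z}(1+|i|)^2y_i^2 .$$
Applying this in each coordinate gives $\sum_{\underline j}\|a(C_{\underline j})\|_p^2<\infty$.

For $p\ge2$, martingale differences satisfy $\|\sum u_k\|_p^2\le c_p\sum\|u_k\|_p^2$, by the inequalities of Burkholder [HaHe, Theorem 2.10] and Minkowski. Applied once in each direction, this gives $\|\sum u_{\underline j}\|_p^2\le c_p^d\sum\|u_{\underline j}\|_p^2$ for finite families with $u_{\underline j}\in P_{\underline j}L^p$. Hence $h=\sum_{\underline j}U_{-\underline j}\,a(C_{\underline j})$ converges in $L^p$. This $h$ is regular and satisfies (iii), so (2) follows from Propositions 3 and 2. ∎

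**2. Bounded partial sums.** The equivalence of (2) and (3) does not need regularity. We can thus apply the classical weak compactness argument for coboundaries [Br58]. Multiparameter forms of that argument appear in [Go09] and [CL20].

**Theorem 6.** *Let $1<p<\infty$. A function $f\in L^p$, regular or not, has a representation (2) if and only if $\sup_\Lambda\|N_\Lambda f\|_p<\infty$.*

*Proof.* If $f=Dh$, then (8) gives $\|N_\Lambda f\|_p\le4^d\|h\|_p$.

Conversely, let $h_k$ be the average of $N_\Lambda f$ over all boxes with $0\le m_q,n_q<k$. By (8),
$$Dh_k=\prod_q(I-M_{q,k})f,\qquad M_{q,k}=\frac1k\sum_{i=1}^k\big(A_q^i+B_q^i\big).$$
The hypothesis, for boxes with only one nonzero endpoint, gives $M_{q,k}f\to0$. Since $\|M_{q,k}\|\le3$, it follows that $Dh_k\to f$. The sequence $(h_k)$ is bounded, so a subsequence converges weakly to some $h$, and $Dh=f$. ∎

For $p=2$ this recovers Giraudo's criterion [Gi18, Theorem 2.2]. Put $X_n=\sum_{i=0}^nQ_0U^i$ and $Y_m=\sum_{i=0}^m(I-Q_0)U^{-i}$, with $Y_{-1}=0$. His condition is that all products with one factor $X_n$ or $Y_m$ in each direction are uniformly bounded on $f$. It is equivalent to ours because
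$$X_n=Q_0N_{0,n},\qquad Y_m=(I-Q_0)N_{m,0},\qquad N_{m,n}=X_n+Y_0+U^{-1}Y_{m-1}.$$
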